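\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\Gst}{\Gamma_{\mathrm{st}}}
\newcommand{\Gbl}{\Gamma_{\mathrm{bl}}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title{On the optimal cost of sequential decentralized detection\\ without feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Bayesian sequential decentralized detection when the sensors have no memory and receive no feedback, so that the sequence of quantizers is fixed in advance. Nguyen, Wainwright and Jordan showed that, for finite classes of quantizers, stationary designs can be suboptimal on some range of priors. We determine the optimal cost over all designs as the cost $c$ per sample tends to zero, for every class of quantizers and every prior, assuming only finite Kullback--Leibler divergences. The leading term is explicit and is attained by switching quantizers once. This gives a necessary and sufficient condition for asymptotic optimality of stationary designs. When the support of the likelihood ratio is an interval, stationary and blockwise stationary designs lose a constant factor at every prior. Under finite variances we also determine the second term of the optimal cost, of order $c\sqrt{\log c^{-1}}$. Finally, we prove the conjecture that deterministic threshold rules are asymptotically optimal among stationary randomized quantizers with any output alphabet.
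\end{abstract}

\noindent\textbf{Keywords:} decentralized detection; experimental design; open-loop control; quantizer design; second-order asymptotics; sequential detection.

\section{Introduction}

In sequential decentralized detection, a fusion center must decide between two hypotheses from quantized observations $U_n=\phi_n(X_n)$. It pays $c$ for each sample and one for a wrong decision. Veeravalli, Ba\c{s}ar and Poor~\cite{VBP} classified such problems by the information available to the sensors. Their Case~A has neither feedback nor local memory, so the quantizers $\phi_1,\phi_2,\dots$ are chosen before any data are seen. They asked whether a stationary design, with $\phi_n$ independent of $n$, is then optimal~\cite{VBP,V99}.

Nguyen, Wainwright and Jordan~\cite{NWJ} gave a negative answer. Their Theorem~3 treats a finite class of quantizers with bounded likelihood ratios, none of which maximizes both Kullback--Leibler (KL) divergences. It shows that, on some range of priors, alternating between two quantizers beats every stationary design as $c\to0$. They left open the case of infinite classes, and they did not identify the optimal design or its cost.

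Later work has mostly concerned feedback. With feedback, two-stage tests in the tradition of Chernoff~\cite{Chernoff} are asymptotically optimal, as shown by Mei~\cite{Mei} and by Wang and Mei~\cite{WM11}; see also~\cite{FSP}. For non-adaptive sensing, Naghshvar and Javidi~\cite{NJ} give an asymptotic Bayes cost as a minimum over a fixed distribution of actions. It equals the cost of blockwise stationary (periodic) designs, and we shall see that it is not a lower bound for general time-varying designs. Non-adaptive error exponents are found in~\cite{LHT,HW} under a common bound on the two expected sample sizes, a constraint under which time-sharing suffices. To our knowledge, the optimal Bayes cost in Case~A was not known even to first order.

The main contribution of this paper is to determine this cost. Let $\pi^0,\pi^1$ be the prior probabilities, let $D^0_\phi,D^1_\phi$ be the two KL divergences of a quantizer $\phi$, and let $\bar D^0,\bar D^1$ be their suprema. We prove that the optimal cost is $(\Gamma+o(1))\,c\log c^{-1}$, where
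\begin{equation}\label{eq:Gamma}
\Gamma=\frac{\pi^0}{\bar D^0}+\frac{\pi^1}{\bar D^1}
+\inf_{\phi}\frac{\pi^0(1-D^0_\phi/\bar D^0)+\pi^1(1-D^1_\phi/\bar D^1)}{\max\{D^0_\phi,D^1_\phi\}} .
\end{equation}
The first two terms give the cost with feedback, and the third is the price of doing without it. The optimal design does not alternate. If the test has not stopped by the time one hypothesis should have been accepted, then the other is almost certainly true. The sensors can therefore switch at that time to the best quantizer for the other hypothesis, without being told anything.

From \eqref{eq:Gamma} we obtain the exact set of priors at which stationary designs are asymptotically optimal. This set is empty for Gaussian observations and, more generally, whenever the likelihood ratio has no gap in its support. We also find the second term of the optimal cost, and we settle the two questions on randomized quantizers raised in~\cite{NWJ}.

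Our results have some limitations. They are asymptotic: where a stationary design is optimal to first order, we do not decide whether it is exactly optimal for a given $c$. The second-order coefficient is an explicit integral unless some minimizer in \eqref{eq:Gamma} has two equal divergences; in that case it involves a deterministic control problem. The result on threshold rules, and no other, relies on a lemma from~\cite{NWJ}.

Section~\ref{sec:back} sets up the problem, and Section~\ref{sec:opt} proves \eqref{eq:Gamma}. Section~\ref{sec:stat} treats the suboptimality of stationary designs, Section~\ref{sec:second} the second-order term, and Section~\ref{sec:block} threshold rules. Section~\ref{sec:disc} lists some open questions.

\section{Background}\label{sec:back}

Given $H=i\in\{0,1\}$, the observations $X_1,X_2,\dots$ are i.i.d.\ with law $\Prob_i$. The two laws are mutually absolutely continuous, and $\ell=d\Prob_1/d\Prob_0$. The priors $\pi^i=\Prob(H=i)$ are positive. A \emph{quantizer} is a possibly randomized map from observations to a finite alphabet; with several sensors it is the tuple of their local maps. Let $\Phi$ be any class of quantizers. A \emph{design} is a sequence $\phi_1,\phi_2,\dots$ in $\Phi$. A \emph{test} consists of a stopping time $N$ and a decision $\gamma$ based on $U_n=\phi_n(X_n)$. The cost is
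\[
J=c\,\E N+\Prob(\gamma\ne H),
\]
and $J^*(c)$ is its infimum over all designs and tests. Drawing the whole design at random does not lower $J^*(c)$, as one sees by conditioning on the draw. Throughout, $L=\log c^{-1}$.

Let $f^i_\phi$ be the law of $U=\phi(X)$ under $\Prob_i$, and define
\[
Z^i_\phi=\log\frac{f^i_\phi(U)}{f^{1-i}_\phi(U)},\qquad
D^i_\phi=\E_iZ^i_\phi,\qquad V^i_\phi=\var_iZ^i_\phi,\qquad \bar D^i=\sup_{\phi\in\Phi}D^i_\phi .
\]
We assume $\bar D^i>0$. For a given design, $S^i_n=\sum_{j\le n}Z^i_{\phi_j}$ is the log likelihood ratio of $U_1,\dots,U_n$ in favor of $i$, and $I^i_n=\E_iS^i_n$. We use the following assumption, with $k=1$ or $k=2$:
\begin{equation}\tag{A$k$}
\eta_k(A):=\max_i\sup_{\phi\in\Phi}\E_i\big[|Z^i_\phi|^k;\,|Z^i_\phi|>A\big]\longrightarrow0\quad\text{as }A\to\infty .
\end{equation}
It is automatic for finite classes and for bounded likelihood ratios. Part (a) of the next lemma shows that finite KL divergences of the raw data imply (A1); related moment bounds appear in~\cite{WM13}.

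\begin{lemma}\label{lem:ui}
(a) If $\E_i|\log\ell(X)|^k<\infty$ for $i=0,1$, then (A$k$) holds for every class $\Phi$.

(b) Identify $\phi$ with the pair $(\nu_0,\nu_1)$ of laws of $Z^1_\phi$ under $\Prob_0$ and $\Prob_1$. Under (A1), the weak closure $\bar\Phi$ of $\Phi$ is compact and $D^0,D^1$ are continuous on it. Under (A2), so are $V^0,V^1$. Each element of $\bar\Phi$ either is \emph{trivial}, meaning $Z^1\equiv0$, or has $D^0,D^1,V^0,V^1>0$.
\end{lemma}

\begin{proof}
(a) Let $Z=Z^1_\phi$, so that $e^Z=\E_0[\ell(X)\mid U]$. The function $h(t)=t(\log^+t)^k$ is convex, so
\[
\E_1[Z^k;Z>A]=\E_0[h(e^Z);Z>A]\le\E_0[h(\ell(X));Z>A].
\]
This tends to zero uniformly in $\phi$, since $h(\ell(X))$ is integrable and $\Prob_0(Z>A)\le e^{-A}$. The lower tail satisfies $\Prob_1(Z<-t)\le e^{-t}$. The case $i=0$ is symmetric.

(b) Both families of laws are tight, and the relation $d\nu_1=e^z\,d\nu_0$ passes to weak limits. Moments converge by uniform integrability. Given this relation, any one of the four quantities vanishes only if $\nu_0$ is the point mass at zero.
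\end{proof}

In constructions we use elements of $\bar\Phi$ as if they were quantizers. For each $c$, such an element is to be replaced by a quantizer in $\Phi$ whose divergences (and, under (A2), variances) are within $L^{-2}$ of its own. Our estimates involve only these numbers and $\eta_k$, and our tests have $\E_iN=O(L)$, so the replacement does not affect them.

A \emph{mixture} $\mu$ is a finitely supported probability measure on $\bar\Phi$. It describes time-sharing, and we write $D^i_\mu$, $V^i_\mu$, and so on for $\mu$-averages. The set $\C$ of all pairs $(D^0_\mu,D^1_\mu)$ is convex and, by Carath\'eodory's theorem, compact. Under (A2) the same holds for the quadruples $(D^0_\mu,D^1_\mu,V^0_\mu,V^1_\mu)$.

\section{Characterization of the optimal cost}\label{sec:opt}

Define
\[
a_i=\frac{\pi^i}{\bar D^i},\qquad r^i_\phi=\pi^i-a_iD^i_\phi\ge0,\qquad
\rho=\min_{\phi\in\bar\Phi}\frac{r^0_\phi+r^1_\phi}{\max\{D^0_\phi,D^1_\phi\}},
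\]
so that $\Gamma=a_0+a_1+\rho$. The ratio equals $+\infty$ at the trivial element, and the minimum exists by Lemma~\ref{lem:ui}. Fix $\phi^{(i)}\in\bar\Phi$ with $D^i_{\phi^{(i)}}=\bar D^i$. Every mixture satisfies
\begin{equation}\label{eq:support}
r^0_\mu+r^1_\mu=1-a_0D^0_\mu-a_1D^1_\mu\ \ge\ \rho D^i_\mu,\qquad i=0,1 .
\end{equation}
We call $\mu$ \emph{optimal} if equality holds for at least one $i$, that is, if $r^0_\mu+r^1_\mu=\rho\max_iD^i_\mu$. The \emph{standard test} stops at the first $n$ with $|S^1_n|\ge L$ and decides by the sign of $S^1_n$.

\begin{theorem}\label{thm:first}
Under (A1), $J^*(c)=(\Gamma+o(1))\,cL$ as $c\to0$. This cost is attained by the standard test with the following design. Let $\phi$ attain $\rho$, and let $i$ be such that $D^i_\phi\ge D^{1-i}_\phi$. Use $\phi$ for the first $\lceil L/D^i_\phi\rceil$ samples, and $\phi^{(1-i)}$ afterwards.
\end{theorem}

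The proof starts from an identity. If $\E_iN<\infty$ for both $i$, Wald's equation~\cite{Wald} gives $\E_iS^i_N=\sum_{n\ge0}D^i_{\phi_{n+1}}\Prob_i(N>n)$. Hence
\begin{equation}\label{eq:identity}
\E N=a_0\E_0S^0_N+a_1\E_1S^1_N+R,\qquad
R:=\sum_{n\ge0}\sum_{i}r^i_{\phi_{n+1}}\Prob_i(N>n).
\end{equation}
We call $R$ the \emph{regret}. Truncation at $A$ also gives $\E_i|S^i_n-I^i_n|\le A\sqrt n+2n\eta_1(A)$, so that
\begin{equation}\label{eq:lln}
\E_i|S^i_n-I^i_n|=o(L)\quad\text{uniformly over designs and over }n=O(L).
\end{equation}
Let $n_i(s)=\min\{n:I^i_n>s\}$.

\begin{lemma}\label{lem:conv}
Fix $B$. The following hold uniformly over designs and tests with $J\le BcL$.
\begin{enumerate}
\item[(a)] $J/c\ge(a_0+a_1)L+R-O(\log L)$.
\item[(b)] $\Prob_i(N>n)\ge\Prob_i(S^i_n\le L-3\log L)-O(L^{-2})$ for all $n$.
\item[(c)] For $0<\epsilon<1/2$ and all small $c$, $\E_iN\ge(1-\epsilon)\,n_i((1-\epsilon)L)$.
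\end{enumerate}
\end{lemma}

\begin{proof}
With $B'=B/\min_i\pi^i$, both error probabilities are at most $B'cL$, and $\E_iN\le B'L$.

(a) The quantity $\E_iS^i_N$ is the KL divergence between the laws of the stopped data. By data processing it is at least $\Prob_i(\gamma=i)\log\frac1{\Prob_{1-i}(\gamma=i)}-\log2\ge L-O(\log L)$. Now use \eqref{eq:identity}.

(b) Let $L'=L-3\log L$. The event $F=\{N\le n,\gamma=i\}$ is determined by time $n$, so
\[
\Prob_i(F)\le\Prob_i(S^i_n>L')+e^{L'}\Prob_{1-i}(F)\le\Prob_i(S^i_n>L')+B'L^{-2}.
\]
Moreover $\Prob_i(N\le n)\le\Prob_i(F)+B'cL$.

(c) By (b) and \eqref{eq:lln}, $\Prob_i(N>n)\ge1-\epsilon$ for all $n<\min\{n_i((1-\epsilon)L),3B'L\}$. Thus $\E_iN$ is at least $1-\epsilon$ times this minimum. Since $\E_iN\le B'L$, the minimum equals its first argument.
\end{proof}

\begin{lemma}\label{lem:sprt}
Assume (A$k$), and suppose that $D^0_{\phi_n},D^1_{\phi_n}\ge\delta>0$ for all $n$. Uniformly over such designs, the standard test satisfies
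\begin{align}
\E_i(N-m)^+&\le C_\delta\big(1+\E_i(L-S^i_m)^+\big)\quad\text{for all }m\ge0,\label{eq:tail}\\
J/c&\le(a_0+a_1)L+R+o(L^{1/k}).\label{eq:upper}
\end{align}
\end{lemma}

\begin{proof}
Choose $A$ with $\eta_1(A)\le\delta/2$. For $b>0$, let $\tau$ be the first $j$ with $S^i_{m+j}-S^i_m\ge b$. Wald's equation gives $\delta\,\E_i(\tau\wedge t)\le b+A+\eta_1(A)\E_i(\tau\wedge t)$ for every integer $t$, so $\E_i\tau\le2(b+A)/\delta$. On $\{N>m\}$, apply this conditionally with $b=L-S^i_m$ to get \eqref{eq:tail}. In particular $\E_iN=O(L)$.

For any $A$, the last increment $Z$ of $S^i_N$ satisfies $\E_i|Z|\le A+(\eta_k(A)\E_iN)^{1/k}$. Hence $\E_iS^i_N\le L+o(L^{1/k})$. Both error probabilities are at most $e^{-L}=c$, so \eqref{eq:identity} gives \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Consider the stated design, say with $i=1$, and let $m=\lceil L/D^1_\phi\rceil$. The first $m$ steps contribute at most $m(r^0_\phi+r^1_\phi)=\rho L+O(1)$ to $R$. After that $r^0=0$, so the remaining steps contribute at most $\E_1(N-m)^+$. This is $o(L)$ by \eqref{eq:tail} and \eqref{eq:lln}. The upper bound follows from \eqref{eq:upper}.

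Conversely, take any design and test with $J\le(\Gamma+1)cL$. Let $s=(1-\epsilon)L$, $n_i=n_i(s)$ and $m=\min\{n_0,n_1\}$. Since $\pi^in_i=a_iI^i_{n_i}+\sum_{n\le n_i}r^i_{\phi_n}$, we have
\[
\pi^0n_0+\pi^1n_1\ge(a_0+a_1)s+\sum_{n\le m}(r^0_{\phi_n}+r^1_{\phi_n})
\ge(a_0+a_1)s+\rho\max_iI^i_m\ge\Gamma s .
\]
By Lemma~\ref{lem:conv}(c), $J\ge(1-\epsilon)^2\Gamma cL$ for small $c$.
\end{proof}

\noindent\textbf{Remarks:}
\begin{enumerate}
\item With feedback the coefficient is $a_0+a_1$~\cite{Chernoff,Mei}. Evaluating the ratio that defines $\rho$ at $\phi^{(1)}$ and $\phi^{(0)}$ gives $\rho\le\min\{\pi^0/\bar D^1,\pi^1/\bar D^0\}\le\sqrt{a_0a_1}$. Therefore
\begin{equation}\label{eq:32}
a_0+a_1\le\Gamma\le\tfrac32(a_0+a_1).
\end{equation}
Example~2 below shows that the factor $3/2$ is sharp.
\item The design resembles Mei's tandem quantizer~\cite{Mei}, but there the switch is directed by feedback. The ratio that defines $\rho$ plays the role of Smith's index in scheduling~\cite{Smith}.
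\end{enumerate}

\section{Suboptimality of stationary designs}\label{sec:stat}

Following~\cite{NWJ}, let $G(x,y)=\pi^0/x+\pi^1/y$ be the sequential cost coefficient, and put
\[
\Gst=\min_{\phi\in\bar\Phi}G(D^0_\phi,D^1_\phi),\qquad \Gbl=\min_{\C}G .
\]
These are the coefficients of stationary and of blockwise stationary designs.

\subsection{An exact criterion}

A point of $\C$ is a \emph{Pareto point} if no other point is at least as large in both coordinates. It is a \emph{corner} if it maximizes $\lambda_0x+\lambda_1y$ over $\C$ for two linearly independent vectors $\lambda\ge0$. Let $w^\circ$ be the Pareto point that maximizes $\min\{x,y\}$. It is unique, because the midpoint of two such points would have a larger minimum. It does not depend on the prior.

\begin{theorem}\label{thm:stat}
Assume (A1).
\begin{enumerate}
\item[(a)] The optimal cost over stationary designs is $(\Gst+o(1))cL$. Designs with period $o(L)$ cost at least $(\Gbl-o(1))cL$. Any design that does not depend on $c$, periodic or not, has $\limsup_{c\to0}J/(cL)\ge\Gbl$.
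\item[(b)] We have $\Gamma\le\Gbl\le\Gst$. The three conditions $\Gst=\Gamma$, $\Gbl=\Gamma$ and $G(w^\circ)=\Gamma$ are equivalent, and they imply that $w^\circ$ is a corner.
\item[(c)] The values of $\pi^0$ for which these conditions hold form a possibly empty interval, closed in $(0,1)$. This interval is all of $(0,1)$ if and only if $(\bar D^0,\bar D^1)\in\C$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) A design with period $T$ and empirical mixture $\mu$ has $I^i_n\le(n+T)D^i_\mu$, so $n_i(s)\ge s/D^i_\mu-T$. Lemma~\ref{lem:conv}(c) gives the first two lower bounds. For a stationary design, \eqref{eq:identity} reads $\E N=\sum_i\pi^i\E_iS^i_N/D^i_\phi$, and the proof of Lemma~\ref{lem:sprt} gives the matching upper bound.

Now fix a design with $g=\limsup J/(cL)<\infty$. By Lemma~\ref{lem:conv}(c), $\sum_i\pi^in_i(s)\le(g+o(1))s$ as $s\to\infty$. Let $n_*=\max_in_i(1)$ and $\bar D=\max_i\bar D^i$. Since $n_i(s)$ counts the $n\ge0$ with $I^i_n\le s$, integration against $s^{-2}\,ds$ over $[1,t]$ gives
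\[
(g+o(1))\log t\ \ge\sum_{n_*\le n\le t/\bar D}\Big(\frac{\pi^0}{I^0_n}+\frac{\pi^1}{I^1_n}-\frac1t\Big)\ \ge\ \Gbl\log t-O(1),
\]
where we used $(I^0_n,I^1_n)/n\in\C$. Hence $g\ge\Gbl$.

(b) For a mixture $\mu$ with $w=(D^0_\mu,D^1_\mu)\ne0$,
\[
G(w)=a_0+a_1+\frac{r^0_\mu}{D^0_\mu}+\frac{r^1_\mu}{D^1_\mu}\ \ge\ a_0+a_1+\frac{r^0_\mu+r^1_\mu}{\max_iD^i_\mu}\ \ge\ \Gamma .
\]
Suppose that $G(w)=\Gamma$ and, by symmetry, that $D^0_\mu\le D^1_\mu$. Then $\mu$ is optimal. By \eqref{eq:support}, $w$ maximizes $a_0x+(a_1+\rho)y$, and so is a Pareto point. There are two cases.

If $D^0_\mu<D^1_\mu$, equality forces $r^0_\mu=0$, so $w$ also maximizes $x$. If $D^0_\mu=D^1_\mu$, then $w$ also maximizes $(a_0+\rho)x+a_1y$, which is an independent direction when $\rho>0$; when $\rho=0$, it maximizes both $x$ and $y$.

In each case $w$ is a corner and maximizes $\min\{x,y\}$, so $w=w^\circ$. Every component of $\mu$ maximizes the same two linear functions and therefore has divergences $w$. Thus $\Gst=\Gamma$. The remaining implications are immediate.

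(c) By \eqref{eq:Gamma}, $\Gamma$ is an infimum of affine functions of $\pi^0$. So $G(w^\circ)-\Gamma$ is convex and nonnegative, and its zero set is a relatively closed interval. If $(\bar D^0,\bar D^1)\in\C$, then $\Gbl=a_0+a_1=\Gamma$ at every prior. Conversely, suppose that $G(w^\circ)=\Gamma$ at every prior. Then $w^\circ$ minimizes $G$ over $\C$ at every prior, and letting $\pi^0$ tend to $1$ and to $0$ gives $w^\circ=(\bar D^0,\bar D^1)$.
\end{proof}

Part (c) extends Theorem~3(a) of~\cite{NWJ} to all classes satisfying (A1) and identifies the exact range of priors. By part (b), whenever blockwise stationary designs improve on stationary ones to first order, they are themselves suboptimal.

\medskip\noindent\textbf{Example 1:}
In the example of~\cite{NWJ}, the observation has laws $(0.8,\,0.1999,\,0.0001)$ and $(1/3,1/3,1/3)$. The two undominated binary quantizers have $(D^0_A,D^1_A)\approx(0.4596,0.5108)$ and $(D^0_B,D^1_B)\approx(0.4045,2.4337)$. The alternating design of~\cite{NWJ} beats the stationary ones for $\pi^0/\pi^1$ between about $1.7$ and $9.2$. Here $w^\circ=(D^0_A,D^1_A)$, and Theorem~\ref{thm:stat} shows that stationary designs are suboptimal to first order exactly when
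\[
\frac{\pi^0}{\pi^1}<\frac{D^1_B/D^1_A-1}{1-D^0_B/D^0_A}\approx31.4 .
\]
Throughout this range, it is asymptotically optimal to use $B$ for $\lceil L/D^1_B\rceil$ samples and then $A$.

\subsection{Suboptimality at every prior}

\begin{theorem}\label{thm:gapless}
Consider $d\ge1$ conditionally independent sensors whose observations have finite KL divergences in both directions. Let $\Phi$ consist of all deterministic quantizers, or of all randomized quantizers, with $K\ge2$ levels per sensor. Suppose that, for at least one sensor, the support of the law of the likelihood ratio is a nondegenerate interval. Then $\C$ has no corner, and
\[
\Gamma<\Gbl\le\Gst\qquad\text{for every prior.}
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:stat}(b), it suffices to exclude corners. By convexity of the KL divergence, randomized quantizers do not increase the maximum of $\lambda_0D^0+\lambda_1D^1$ for any $\lambda\ge0$. They therefore create no corners, and we may take $\Phi$ deterministic. Then $\C$ is the Minkowski sum of the sets of the individual sensors, and a corner of the sum is a sum of corners. So we may assume $d=1$.

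A corner is an extreme point of $\C$, and hence a limit of divergence pairs of quantizers. View these quantizers as vectors of indicator functions in $L^\infty(\Prob_0)$. A weak-$*$ limit point is a randomized $K$-level quantizer $\phi$. The output laws converge along a subsequence, so the divergences converge by Lemma~\ref{lem:ui}. Thus $\phi$ maximizes $D_\lambda=\lambda_0D^0+\lambda_1D^1$ for two independent vectors $\lambda$.

Fix either vector. Let $h(z)=-\lambda_0\log z+\lambda_1z\log z$, which is strictly convex. For each output $u$ of positive probability, let $\ell_u=\E_0[\ell(X)\mid U=u]$, and let $h_u$ be the tangent to $h$ at $\ell_u$. Then $D_\lambda(\phi)=\E_0h(\ell_U)=\E_0h_U(\ell(X))$. Let $\phi'$ report a maximizer of $u\mapsto h_u(\ell(X))$. As in the arguments of Tsitsiklis~\cite{Tsi}, the bound $h\ge h_u$ gives
\[
D_\lambda(\phi')\ge\E_0\max_uh_u(\ell(X))\ge D_\lambda(\phi).
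\]
Since $\phi$ is a maximizer, $h_U(\ell(X))=\max_uh_u(\ell(X))$ almost surely.

The quantizer $\phi$ is not trivial, so the $\ell_u$ take at least two values. Let $s<t$ be the two smallest. The tangents at $s$ and $t$ cross at
\[
\tau_\lambda=\frac{\int_s^tzh''(z)\,dz}{\int_s^th''(z)\,dz}
=\frac{\lambda_0\log(t/s)+\lambda_1(t-s)}{\lambda_0(1/s-1/t)+\lambda_1\log(t/s)}\in(s,t).
\]
It follows that, up to null sets,
\[
\{\ell(X)<\tau_\lambda\}\subseteq\{\ell_U=s\}\subseteq\{\ell(X)\le\tau_\lambda\}.
\]
The event in the middle does not depend on $\lambda$. By the Cauchy--Schwarz inequality, $\log^2(t/s)<(t-s)(1/s-1/t)$, so independent vectors $\lambda$ give different values of $\tau_\lambda$. The open interval between these values has probability zero. But it lies between the conditional means $s$ and $t$, and hence inside the support of $\ell(X)$. This is a contradiction.
\end{proof}

\noindent\textbf{Example 2:}
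Let $\Prob_0=\mathcal N(0,1)$ and $\Prob_1=\mathcal N(\theta,1)$, with binary quantizers. Theorem~\ref{thm:gapless} applies for every $\theta>0$, even with equal priors. Now take equal priors, let $\theta\to\infty$, and measure divergences in units of $\theta^2/2$. By the Gaussian tail estimate, the threshold $s\theta$ with $0<s<1$ has divergences $((1-s)^2,s^2)+o(1)$. Up to a uniform $o(1)$, every threshold rule is dominated by a point of this curve. So is every other binary quantizer, by the Neyman--Pearson lemma. Therefore
\[
\tfrac12\theta^2\,\big(a_0+a_1,\ \Gamma,\ \Gbl,\ \Gst\big)\longrightarrow\big(1,\ \tfrac32,\ 2,\ 4\big).
\]
In this limit, the best stationary design costs $8/3$ times the optimum.

\medskip\noindent\textbf{Example 3:}
The loss from stationarity is unbounded in general. Take the laws $(\frac34-\delta,\frac14,\delta)$ and $(\frac34-\delta,\delta,\frac14)$ on three letters, with deterministic binary quantizers, and let $\delta\to0$. Only the quantizers that isolate the second or the third letter are nontrivial. For each of them, one divergence is at most $\log\frac43$ and the other tends to infinity. So $\Gst\ge\min_i\pi^i/\log\frac43$, whereas $\Gamma\to0$ by \eqref{eq:32}.

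\section{The second-order term}\label{sec:second}

Under the hypothesis that is accepted first, the stopping time fluctuates on the scale $\sqrt L$. The sensors do not observe these fluctuations, and this produces a term of order $c\sqrt L$.

Assume (A2), and let $Q$ be the standard normal tail function. For an optimal mixture $\mu$, put
\[
\sigma_i^2=\sigma_i^2(\mu)=V^i_\mu/\max\{D^0_\mu,D^1_\mu\}.
\]
By compactness and Lemma~\ref{lem:ui}, these numbers are bounded away from $0$ and $\infty$, uniformly over optimal mixtures. We define $\kappa(\mu)$ in two cases.

\medskip\noindent\emph{Unbalanced case: $D^i_\mu>D^{1-i}_\mu$.} Put
\begin{equation}\label{eq:kappa1}
\psi_i(p)=\min_{\phi\in\bar\Phi}\frac{r^{1-i}_\phi+p\,r^i_\phi}{D^i_\phi},\qquad
\kappa(\mu)=\sigma_i\int_{-\infty}^{\infty}\big[\psi_i(Q(z))-\rho\,Q(z)\big]\,dz .
\end{equation}
The function $\psi_i$ is concave and nondecreasing on $[0,1]$. It satisfies $\psi_i(1)=\rho$ by \eqref{eq:support} and the optimality of $\mu$. Taking $\phi=\phi^{(1-i)}$ shows that $\psi_i(p)\le Cp$. Hence $\rho p\le\psi_i(p)\le\min\{\rho,Cp\}$, and $0\le\kappa(\mu)<\infty$.

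\medskip\noindent\emph{Balanced case: $D^0_\mu=D^1_\mu$.} A \emph{schedule} is a piecewise constant map $u:[0,\infty)\to\bar\Phi$ with finitely many pieces. With $\xi^i(t)=\int_0^tD^i_{u(s)}\,ds$, put
\begin{equation}\label{eq:kappa2}
W(u,M)=\int_0^\infty\sum_ir^i_{u(t)}\,Q\Big(\frac{\xi^i(t)-M}{\sigma_i}\Big)dt,\qquad
\kappa(\mu)=\inf_{u,\ M>0}\big[W(u,M)-\rho M\big].
\end{equation}
Then
\[
-\rho\,|\sigma_0-\sigma_1|/\sqrt{2\pi}\le\kappa(\mu)\le0 .
\]
For the upper bound, let $u$ be a fixed component of $\mu$ and let $M\to\infty$. For the lower bound, $r^0+r^1\ge\rho\frac{d}{dt}\max_i\xi^i$ gives $W(u,M)\ge\rho\int_{-M}^\infty\min_iQ(s/\sigma_i)\,ds$.

\begin{theorem}\label{thm:second}
Assume (A2), and let $\kappa$ be the infimum of $\kappa(\mu)$ over optimal mixtures. For every class $\Phi$ and every prior,
\[
J^*(c)=c\,\big[\Gamma L+\kappa\sqrt L+o(\sqrt L)\big]\qquad\text{as }c\to0 .
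\]
\end{theorem}

The proof is in the Appendix. In the unbalanced case, the design built there replaces the abrupt switch by a transition lasting on the order of $\sqrt L$ samples. During the transition it uses a minimizer of $\psi_i(p)$, where $p$ approximates the probability under $\Prob_i$ that the test is still running.

\begin{cor}\label{cor:positive}
Under (A2) and the hypotheses of Theorem~\ref{thm:gapless}, every optimal mixture is unbalanced. Thus $\kappa$ is given by \eqref{eq:kappa1}, and $\kappa>0$.
\end{cor}

\begin{proof}
As in the proof of Theorem~\ref{thm:stat}(b), a balanced optimal mixture would give a corner. Since $\sigma_i$ is bounded below, it remains to show that the integral in \eqref{eq:kappa1} is positive. If it vanishes, say for $i=1$, then $\psi_1(p)=\rho p$ on $[0,1]$. Let $\phi$ attain $\psi_1(1/2)$. The affine function $p\mapsto r^0_\phi+p(r^1_\phi-\rho D^1_\phi)$ is nonnegative on $[0,1]$ and vanishes at $1/2$, so it is identically zero. Then $\phi$ maximizes both $D^0$ and $a_0D^0+(a_1+\rho)D^1$, which again gives a corner.
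\end{proof}

\section{On asymptotically optimal blockwise stationary designs}\label{sec:block}

Suppose that a blockwise stationary design is required. With the other time slots and the other conditionally independent sensors held fixed, the cost coefficient of a local quantizer $\phi$ is proportional to
\[
G_\phi=\frac{\pi^0}{D^0_\phi+s_0}+\frac{\pi^1}{D^1_\phi+s_1}
\]
for some $s_0,s_1\ge0$. In~\cite{NWJ}, likelihood ratio threshold rules are shown to minimize $G_\phi$ among deterministic quantizers, and among randomized binary quantizers. The same is conjectured there for randomized quantizers with any alphabet, and it is asked whether $G_\phi$ is always quasiconcave, which would imply the conjecture. We show that quasiconcavity fails but that the conjecture holds.

\begin{proposition}
For $K\ge3$ levels, $G_\phi$ need not be a quasiconcave function of $(f^0_\phi,f^1_\phi)$.
\end{proposition}

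\begin{proof}
Take $s_0=s_1=0$ and the laws of Example~3. Let $\phi$ send the second letter to $1$, let $\phi'$ send the third letter to $2$, and let both send the other letters to $0$. Then $G_\phi,G_{\phi'}\ge\min_i\pi^i/\log\frac43$. At the midpoint of their output laws, both divergences equal $\frac12(\frac14-\delta)\log\frac1{4\delta}$. So the coefficient there tends to zero as $\delta\to0$.
\end{proof}

Let $D(p,q)$ denote the KL divergence between Bernoulli laws. We use Lemma~7 of~\cite{NWJ}, which states that for nonnegative $c_0,c_1,d_0,d_1$, the function
\begin{equation}\label{eq:F}
(p,q)\longmapsto\frac{c_0}{D(p,q)+d_0}+\frac{c_1}{D(q,p)+d_1}
\end{equation}
is quasiconcave on $[0,1]^2$.

\begin{theorem}\label{thm:threshold}
Suppose that the observation has finite KL divergences in both directions. For every $K$ and all $s_0,s_1\ge0$, the minimum of $G_\phi$ over randomized $K$-level quantizers is attained by a deterministic likelihood ratio threshold rule.
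\end{theorem}

\begin{proof}
A minimizer $\phi$ exists, by the compactness argument in the proof of Theorem~\ref{thm:gapless}. Let $\Lambda$ be the quantile function of $\ell(X)$ under $\Prob_0$. Breaking ties at random, construct a variable $Y$, uniform on $(0,1)$ under $\Prob_0$, with $\ell(X)=\Lambda(Y)$.

We first replace $\phi$ by a rule that thresholds $Y$, using a standard majorization argument. List the output probabilities $(p_j,q_j)$ of $\phi$ under $(\Prob_0,\Prob_1)$, for $j\le k\le K$, so that $p_j>0$ and $\ell_j=q_j/p_j$ is nondecreasing. Put $t_j=p_1+\dots+p_j$ and $q'_j=\int_{t_{j-1}}^{t_j}\Lambda$. The Neyman--Pearson lemma gives $\Delta_j:=\sum_{l\le j}(q_l-q'_l)\ge0$, and $\Delta_k=0$. For $h(z)=-\log z$ or $h(z)=z\log z$, convexity and summation by parts give
\[
\sum_jp_j\big[h(q'_j/p_j)-h(\ell_j)\big]\ge\sum_jh'(\ell_j)(q'_j-q_j)=\sum_{j<k}\big[h'(\ell_{j+1})-h'(\ell_j)\big]\Delta_j\ge0 .
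\]
So the rule that thresholds $Y$ at $t_1,\dots,t_{k-1}$ has both divergences at least as large as those of $\phi$.

Next we remove the randomization. Each atom of $\ell(X)$ corresponds to a maximal open interval $(\alpha,\beta)$ on which $\Lambda$ is constant. Suppose that $t_j$ lies in such an interval, and let it vary over $[\max\{\alpha,t_{j-1}\},\min\{\beta,t_{j+1}\}]$. The probabilities $(p,q)$ of cell $j$ move along a line segment. The total probabilities $(P,P')$ of cells $j$ and $j+1$ stay fixed. By the chain rule,
\[
D^0=A_0+P\,D(p/P,q/P'),\qquad D^1=A_1+P'\,D(q/P',p/P),
\]
where $A_0,A_1\ge0$ are the divergences obtained by merging the two cells. Thus $G_\phi$ has the form \eqref{eq:F}, and we may move $t_j$ to an endpoint of its range without increasing $G_\phi$. This either takes $t_j$ out of the open interval or merges it with a neighbor. After finitely many such moves, no threshold lies inside an atom. The rule is then almost surely a deterministic threshold function of $\ell(X)$.
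\end{proof}

Applying the theorem to each time slot in turn gives the same conclusion for blockwise stationary designs of any period.

\section{Discussion}\label{sec:disc}

We have found the optimal cost of Case~A up to an error $o(c\sqrt{\log c^{-1}})$. To first order, one switch at a predetermined time is enough, and the absence of feedback costs at most a factor $3/2$. Stationary designs can match this cost only at a corner of the set of achievable divergences. When they do not, Theorem~\ref{thm:stat}(a) shows that an asymptotically optimal design must depend on $c$.

Several questions remain. We do not know the next term of the expansion, nor a closed form for \eqref{eq:kappa2} when the two variances differ. With three or more hypotheses, an open-loop design must also choose the order in which the hypotheses are resolved, and we do not know the analogue of \eqref{eq:Gamma}.

\appendix
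\section{Proof of Theorem~\ref{thm:second}}

Under (A2), Lindeberg's condition holds along any sequence of designs. Hence, if $n=O(L)$ and $\var_iS^i_n/L\to\sigma^2>0$, then
\begin{equation}\label{eq:clt}
\sup_x\Big|\Prob_i(S^i_n\le x)-Q\Big(\frac{I^i_n-x}{\sigma\sqrt L}\Big)\Big|\longrightarrow0 .
\end{equation}
For an unbalanced optimal $\mu$ we assume, by symmetry, that $D^1_\mu>D^0_\mu$. Since $\int_{-M}^MQ(s/\sigma_1)\,ds=M$, we then have
\begin{equation}\label{eq:trunc}
\int_{-M}^M\psi_1\big(Q(s/\sigma_1)\big)\,ds-\rho M\longrightarrow\kappa(\mu)\qquad\text{as }M\to\infty,
\end{equation}
uniformly in $\mu$.

\subsection*{Upper bound}

Fix an optimal $\mu$, a number $M>0$ and a schedule $u$ with nontrivial values. Use the components of $\mu$, in proportion to their weights up to rounding, for the first
\[
m=\big\lfloor(L-M\sqrt L)/\max_iD^i_\mu\big\rfloor
\]
samples. Then use $\phi_{m+n}=u(n/\sqrt L)$, and apply the standard test. The components of $\mu$ satisfy \eqref{eq:support} with equality for some $i$, so they are nontrivial, and Lemma~\ref{lem:sprt} applies. The first $m$ steps contribute at most $\rho(L-M\sqrt L)+O(1)$ to $R$.

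Suppose first that $\mu$ is balanced. For $n=m+\lfloor t\sqrt L\rfloor$, uniformly for $t$ in bounded sets,
\[
I^i_n=L+(\xi^i(t)-M)\sqrt L+O(1),\qquad \var_iS^i_n/L\to\sigma_i^2 .
\]
Since $\Prob_i(N>n)\le\Prob_i(S^i_n<L)$, \eqref{eq:clt} shows that the next $\lfloor T\sqrt L\rfloor$ steps contribute at most $(W(u,M)+o(1))\sqrt L$, for any fixed $T$. Let $n=m+\lfloor T\sqrt L\rfloor$, with $T$ large. The inequality $x^+\le(x+b)^2/(4b)$, for $b>0$, gives
\[
\E_i(L-S^i_n)^+\le\frac{\var_iS^i_n}{4(I^i_n-L)}=\frac{(\sigma_i^2+o(1))\sqrt L}{4(\xi^i(T)-M)} .
\]
By \eqref{eq:tail}, the steps after $n$ therefore contribute an arbitrarily small multiple of $\sqrt L$ when $T$ is large. With \eqref{eq:upper}, we obtain
\begin{equation}\label{eq:ub}
\limsup_{c\to0}\frac{J^*(c)/c-\Gamma L}{\sqrt L}\le W(u,M)-\rho M .
\end{equation}
Deleting trivial pieces from a schedule of finite cost does not increase $W$. So the infimum of the right side is $\kappa(\mu)$.

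Now suppose that $\mu$ is unbalanced. Take a schedule whose last piece is $\phi^{(0)}$, and bound $\Prob_0(N>n)$ by one. The same argument gives \eqref{eq:ub}, with the factor $Q$ in the term $i=0$ of $W$ replaced by one. Divide $[0,2M)$ into intervals $[jh,(j+1)h)$. While $\xi^1$ is in the $j$th interval, let $u$ be a minimizer of $\psi_1(p_j)$, where $p_j=Q((jh-M)/\sigma_1)$. Once $\xi^1\ge2M$, let $u=\phi^{(0)}$. Changing variables from $t$ to $\xi^1$, we see that the modified cost is at most
\[
h\sum_j\psi_1(p_j)+C\int_M^\infty Q(s/\sigma_1)\,ds .
\]
Let $h\to0$ and then $M\to\infty$. By \eqref{eq:trunc}, the left side of \eqref{eq:ub} is at most $\kappa(\mu)$.

\subsection*{Lower bound}

Take a sequence $c\to0$ along which $(J^*(c)/c-\Gamma L)/\sqrt L$ tends to its lower limit, and choose designs and tests with $J\le J^*(c)+c$. By the upper bound and Lemma~\ref{lem:conv}(a), there are constants $B$ and $C_0$ such that
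\begin{equation}\label{eq:apriori}
R\le\rho L+B\sqrt L,\qquad \E_iN\le C_0L .
\end{equation}
By the same lemma, it suffices to show that $\liminf(R-\rho L)/\sqrt L\ge\kappa$ along some subsequence, up to an arbitrarily small error.

Write $I_n=\max_iI^i_n$, $r^i_n=r^i_{\phi_n}$ and $r_n=r^0_n+r^1_n$. Fix a large $M$. Let $m$ and $m'$ be the first times at which $I_n\ge L-M\sqrt L$ and $I_n\ge L+M\sqrt L$, respectively. Constants denoted by $C$ or $C_1$ do not depend on $M$.

\medskip\noindent\emph{Step 1: the first $m$ samples.}
Suppose that $n<m$ and $n\le3C_0L$. For small $c$, Lemma~\ref{lem:conv}(b) and Chebyshev's inequality give
\[
\Prob_i(N>n)\ge1-\epsilon_n,\qquad \epsilon_n:=\frac{C_1L}{(L-I_n)^2}\le\frac{C_1}{M^2}\le\frac12 .
\]
Since $\E_iN\le C_0L$, this forces $m\le3C_0L$. So the bound holds for all $n<m$.

By \eqref{eq:support}, $e_n:=r_{n+1}-\rho(I_{n+1}-I_n)\ge0$. Put $\mathcal E=\sum_{n<m}e_n$, so that $\sum_{n\le m}r_n=\rho I_m+\mathcal E$. Then
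\[
\sum_{n<m}\epsilon_nr_{n+1}\le\frac{C_1\mathcal E}{M^2}+\rho\int_0^{I_m}\frac{C_1L\,ds}{(L-s)^2}\le\frac{C_1\mathcal E}{M^2}+\frac{C\sqrt L}{M}.
\]
Let $R_m$ be the part of $R$ with $n<m$. We have shown that $R_m\ge\rho I_m+\mathcal E/2-C\sqrt L/M$. Comparison with \eqref{eq:apriori} gives $\mathcal E\le CM\sqrt L$. Substituting this in the last display, we get
\begin{equation}\label{eq:early}
R_m\ge\sum_{n\le m}r_n-\frac{C\sqrt L}{M}\ge\rho I_m-\frac{C\sqrt L}{M}.
\end{equation}

\noindent\emph{Step 2: the limiting mixture.}
Pass to a subsequence along which $(I^0_m,I^1_m,\var_0S^0_m,\var_1S^1_m)/m$ converges to the quadruple of a mixture $\mu$. We have $I_m/L\to1$, $m\asymp L$ and $\mathcal E=o(L)$. Hence $\mu$ is optimal, and $\var_iS^i_m/L\to\sigma_i^2(\mu)$. For any fixed $T$, Lemma~\ref{lem:conv}(b) and \eqref{eq:clt} give
\begin{equation}\label{eq:window}
\Prob_i(N>n)\ge q^i_n-o(1),\qquad q^i_n:=Q\Big(\frac{I^i_n-L}{\sigma_i\sqrt L}\Big),
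\end{equation}
uniformly for $m\le n\le m+T\sqrt L$.

\medskip\noindent\emph{Step 3: the transition is short.}
Choose $j$ with $I^j_m=I_m$. Suppose that $m'>m+T\sqrt L$. During the $\lfloor T\sqrt L\rfloor$ steps after $m$, the quantity $I^j_n$ grows by at most $2M\sqrt L$, and $q^j_n\ge Q(M/\sigma_j)$. Since $r^j=\pi^j-a_jD^j$, these steps contribute at least
\[
\big[Q(M/\sigma_j)(\pi^jT-2a_jM)-o(1)\big]\sqrt L
\]
to $R$. If $T=T(M)$ is large enough, this contradicts \eqref{eq:apriori} and \eqref{eq:early}. So $m'\le m+T\sqrt L$ for small $c$. Combining \eqref{eq:early} and \eqref{eq:window}, we obtain
\begin{equation}\label{eq:main}
R\ge\sum_{n\le m}r_n+\sum_{m\le n<m'}\sum_ir^i_{n+1}q^i_n-\frac{C\sqrt L}{M}-o(\sqrt L).
\end{equation}

\noindent\emph{Step 4: unbalanced $\mu$.}
Here $I^0_m/L\to D^0_\mu/D^1_\mu<1$. So, for $m\le n\le m'$, we have $I_n=I^1_n$, and $q^0_n\to1$ uniformly. By the definition and monotonicity of $\psi_1$,
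\[
r^0_{n+1}+r^1_{n+1}q^1_n\ge(I_{n+1}-I_n)\,\psi_1(q^1_n)\ge\int_{I_n}^{I_{n+1}}\psi_1\Big(Q\Big(\frac{s-L}{\sigma_1\sqrt L}\Big)\Big)ds .
\]
We also have $\sum_{n\le m}r_n\ge\rho I_m$ and $\psi_1\le\rho$. Thus \eqref{eq:main} gives
\[
\frac{R-\rho L}{\sqrt L}\ge\int_{-M}^M\psi_1\big(Q(s/\sigma_1)\big)\,ds-\rho M-\frac CM-o(1).
\]
By \eqref{eq:trunc}, the right side is at least $\kappa(\mu)-\epsilon(M)-o(1)$, where $\epsilon(M)\to0$ as $M\to\infty$, uniformly in $\mu$.

\medskip\noindent\emph{Step 5: balanced $\mu$.}
Turn the design into a schedule by setting $u(t)=\phi_{n+1}$ for $n\le t\sqrt L<n+1$ and $n<m'$. Choose $j$ with $I^j_{m'}\ge L+M\sqrt L$, and put $u(t)=\phi^{(1-j)}$ for all later $t$. On this last piece, $r^{1-j}=0$ and $D^j>0$. Since $Q$ is decreasing and at most one,
\[
\sqrt L\;W(u,\sqrt L)\le\sum_{n\le m}r_n+\sum_{m\le n<m'}\sum_ir^i_{n+1}q^i_n+C\sqrt L\int_M^\infty Q(s/\sigma_j)\,ds .
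\]
By \eqref{eq:kappa2}, the left side is at least $\rho L+\kappa(\mu)\sqrt L$. So \eqref{eq:main} again gives $(R-\rho L)/\sqrt L\ge\kappa(\mu)-\epsilon(M)-o(1)$, with $\epsilon(M)\to0$ uniformly in $\mu$.

\medskip
In both cases $\kappa(\mu)\ge\kappa$. Letting $M\to\infty$ completes the proof. \qed

\end{document}
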